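\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{spacethm}{Space-Aware Version}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tilO}{\tilde{O}}

\begin{document}

\title{Computing finite type invariants by Cauchy--Schwarz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bar-Natan, Bar-Natan, Halacheva and
Scherich that a knot invariant of type $k$ can be evaluated on an $n$-crossing
diagram in time $\tilO(n^{\lceil k/2\rceil})$. The proof is one counting identity
and one use of the Cauchy--Schwarz inequality. It also gives more: for $k\geq 2$
the time is $\tilO(n^{k/2})$, and the storage space is only $\tilO(n)$.
\end{abstract}

\maketitle

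\section{Introduction}

The finite type invariants of Vassiliev \cite{Vas} form a large family of knot
invariants, from which the Alexander, Jones and HOMFLY-PT polynomials can all be
recovered \cite{BL,BN}. To define them, extend a $\Q$-valued knot invariant
$\zeta$ to singular knots by the rule
\[ \zeta(K_\times)=\zeta(K_+)-\zeta(K_-), \]
where $K_+$ and $K_-$ are the two resolutions of a double point of $K_\times$.
Then $\zeta$ has \emph{type $k$} if its extension is zero whenever there are more
than $k$ double points.

Throughout, $k\geq1$ and $\zeta$ are fixed and the number of crossings $n$ grows.
The notation $\tilO$ hides constant factors and powers of $\log n$. Algorithms
run on a random access machine, and the input is a read-only Gauss diagram.

\begin{mainthm}
Any invariant of type $k$ can be evaluated on a knot diagram with $n$ crossings
in time $\tilO(n+n^{k/2})$ and space $\tilO(n)$. In particular, it can be
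evaluated in time $\tilO(n^{\lceil k/2\rceil})$.
\end{mainthm}

The last assertion is the main theorem of Bar-Natan, Bar-Natan, Halacheva and
Scherich \cite{BBHS2}, who improved on the bound $\tilO(n^k)$ of \cite{BBHS1}.
They write each $k$-arrow subdiagram of a Gauss diagram as a superimposition of
two halves. For each choice of one half and of an interleaving pattern, they sum
over the other half by decomposing a $2\lfloor k/2\rfloor$-dimensional box into
dyadic boxes and consulting a diagram-valued look-up table of size
$\tilO(n^{\lfloor k/2\rfloor})$. The proof below does not split subdiagrams, and
it needs no superimpositions, no decomposition of boxes and no large table. Its
exponent $k/2$ has a different source: a comparison between two ends involves at
most two arrows, so by Cauchy--Schwarz each arrow costs only a factor $\sqrt n$.
This saves a factor $\sqrt n$ when $k\geq3$ is odd. On the other hand, the hidden
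power of $\log n$ is about $2k$ here and about $k$ there.

We share with \cite{BBHS2} the starting point, Theorem~\ref{thm:GPV}, and the
idea of writing positions in binary. Our two tools are known in computer science.
Testing an inequality through an equality of binary prefixes is a standard
device; see for instance Lin and Tzeng \cite{LT}. Lemma~\ref{lem:match} is an
easy special case of the worst-case optimal join algorithms of Ngo, Porat, R\'e
and Rudra \cite{NPRR} and of Veldhuizen \cite{Vel}, and its proof follows the
treatment of triangles in \cite{NRR}. Abo Khamis, Chichirim, Kormpa and Olteanu
\cite{ACKO} combined binary prefixes with such algorithms to answer queries about
intersecting intervals. Our contribution is to observe that counting subdiagrams
falls under this easy case. Everything but Theorem~\ref{thm:GPV} is proved in full.

The heart of the paper is Equation~\eqref{eq:key}. It also yields the space-time
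tradeoff stated in \cite{BBHS2}.

\begin{spacethm}
If $f$ is an integer with $0\leq f\leq k/2$, then any invariant of type $k$ can be
evaluated on a knot diagram with $n$ crossings in time $\tilO(n^{k-f})$ and space
$\tilO(n^f)$.
\end{spacethm}

\section{Background}

\subsection{Gauss diagrams}

A \emph{Gauss diagram} is an oriented line with finitely many signed arrows
attached to it at distinct points, considered up to orientation-preserving
homeomorphism of the line. A knot diagram, cut open at a base point, gives a
Gauss diagram with one arrow for each crossing. The arrow runs from the overpass
to the underpass and carries the sign of the crossing. We use the same letter $K$
for both diagrams.

For Gauss diagrams $G$ and $K$, let $\langle G,K\rangle$ be the number of subsets
of the arrows of $K$ that form a copy of $G$. For the empty diagram $G$ this
number is $1$.

\begin{thm}[Goussarov--Polyak--Viro \cite{GPV}; see also {\cite[Chapter 13]{CDM}}]
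\label{thm:GPV}
If $\zeta$ has type $k$, then there are rational numbers $\omega(G)$, indexed by
the finitely many Gauss diagrams $G$ with at most $k$ arrows, such that
$\zeta(K)=\sum_G\omega(G)\langle G,K\rangle$ for every based knot diagram $K$.
\end{thm}

So the problem is to compute $\langle G,K\rangle$ for one fixed $G$ without
visiting the roughly $n^k$ subdiagrams of $K$. We will turn it into the
following problem about sorted lists.

\section{Computational Preliminaries: Counting Matches}

A \emph{table} $T$ is a list of $|T|$ rows, with repetitions allowed, whose
columns carry distinct integer labels in increasing order. It is \emph{sorted} if
its rows are in lexicographic order, for some fixed order on the entries. A
\emph{match} of tables $T_1,\dots,T_k$ is a choice of one row from each, such
that entries in columns with the same label agree. By a \emph{step} we mean a
bounded number of binary searches and arithmetic operations.

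\begin{lem}\label{lem:match}
Let $T_1,\dots,T_k$ be nonempty sorted tables with $m$ labels in all, each label
occurring in exactly two tables. Put $V=\sqrt{|T_1|\cdots|T_k|}$. Then the
matches can be counted in at most $(m+1)V$ steps, storing $O(k(m+1))$ integers
besides the tables.
\end{lem}

\begin{proof}
We use induction on $m$. If $m=0$, the answer is $|T_1|\cdots|T_k|$, which takes
one step. Otherwise the smallest label heads the first column of two tables $A$
and $B$, say with $|A|\leq|B|$. The rows of $A$ with first entry $u$ are
consecutive, and without their first column they form a sorted table $A_u$.
Define $B_u$ likewise.

Run through the distinct first entries $u$ of the shorter table $A$. For each
one, locate $A_u$ and $B_u$ by binary search and, unless $B_u$ is empty, count
recursively the matches with $A_u,B_u$ in place of $A,B$. The sum of these counts
is the answer.

Apart from the recursive calls, this takes at most
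$|A|\leq\sqrt{|A||B|}\leq V$ steps. The call for $u$ has $m-1$ labels, and by
induction the calls together take at most
\[ \sum_u mV\sqrt{\frac{|A_u|}{|A|}\cdot\frac{|B_u|}{|B|}}\;\leq\; mV \]
steps, by the Cauchy--Schwarz inequality. No table is copied: each of the $m+1$
levels of the recursion keeps only a running sum and the first and last row
numbers of its $k$ tables.
\end{proof}

\section{Main Result}

\begin{mainthm}
Any invariant of type $k$ can be evaluated on a knot diagram with $n$ crossings
in time $\tilO(n+n^{k/2})$ and space $\tilO(n)$.
\end{mainthm}

\begin{proof}
The bounds increase with $k$, so by Theorem~\ref{thm:GPV} it is enough to compute
$\langle G,K\rangle$ within them when $G$ has exactly $k$ arrows. Number the ends
of $G$ by $1,\dots,2k$ and those of $K$ by $0,\dots,2n-1$, from left to right.
Write the ends of $K$ as binary strings of length $b=\lceil\log_2 2n\rceil$.

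A \emph{placement} assigns to each arrow of $G$ an arrow of $K$ with the same
sign. Taking tails to tails and heads to heads, it sends each end $p$ of $G$ to
an end $x_p$ of $K$. Then $\langle G,K\rangle$ is the number of placements with
$x_1<\dots<x_{2k}$. Now $x_p<x_{p+1}$ holds exactly when there is a binary string
$w_p$, possibly empty, such that
\begin{equation}\label{eq:prefix}
 x_p\text{ begins with }w_p0
 \qquad\text{and}\qquad
 x_{p+1}\text{ begins with }w_p1 .
\end{equation}
This string is unique, since it is the longest common prefix of $x_p$ and
$x_{p+1}$.

Once $w=(w_1,\dots,w_{2k-1})$ is fixed, each of the conditions in
\eqref{eq:prefix} concerns a single end, so the arrows can be placed
independently. For an arrow $\alpha$ of $G$ with tail $t$ and head $h$, let
$N_\alpha(w)$ be the number of arrows of $K$ with the sign of $\alpha$ whose tail
begins with both $w_{t-1}1$ and $w_t0$ and whose head begins with both $w_{h-1}1$
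and $w_h0$. (Conditions that mention $w_0$ or $w_{2k}$ are omitted.) Summing over
$w$ counts every increasing placement once and no other placement, so
\begin{equation}\label{eq:key}
 \langle G,K\rangle=\sum_{w}\ \prod_{\alpha\in G}N_\alpha(w).
\end{equation}

The factor $N_\alpha(w)$ depends only on the strings $w_p$ with
$p\in\{t-1,t,h-1,h\}$. Let $T_\alpha$ be the table with a column labelled $p$ for
each of these strings, in which each choice of the strings appears as a row
$N_\alpha(w)$ times. The right side of \eqref{eq:key} is the number of matches of
the $k$ tables $T_\alpha$. An arrow of $K$ contributes at most $b^4$ rows to
$T_\alpha$, because each string must be a proper prefix of a specified end of
that arrow. Hence $|T_\alpha|\leq nb^4$, and one pass over the arrows of $K$
builds the tables in time and space $\tilO(n)$.

The label $p$ occurs only in the tables of the arrows of $G$ that have an end at
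$p$ or at $p+1$. If these are the same arrow, erase that column and keep all the
rows; the number of matches is unchanged. Every remaining label occurs in exactly
two tables. If some table is empty, the answer is $0$. Otherwise sort the tables,
in time $\tilO(n)$, and apply Lemma~\ref{lem:match} with $m\leq 2k-1$. It counts
the matches in at most
\[ 2k\,(nb^4)^{k/2}=\tilO(n^{k/2}) \]
steps. All entries and integers involved have $O(\log n)$ bits, so each step takes
time $\tilO(1)$, and the space used is $\tilO(n)$.
\end{proof}

For example, if $G$ has the arrows $1\to4$, $5\to2$ and $3\to6$, then
\eqref{eq:key} reads
\[ \langle G,K\rangle=\sum_{w}
 N_{1\to4}(w_1,w_3,w_4)\,N_{5\to2}(w_1,w_2,w_4,w_5)\,N_{3\to6}(w_2,w_3,w_5). \]
Each string occurs in two factors, and the sum takes time $\tilO(n^{3/2})$.

\begin{proof}[Proof of the Space-Aware Version]
If $1\leq f\leq k/2$, then $n\leq n^f$ and $n\leq n^{k/2}\leq n^{k-f}$, so the
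Main Theorem applies. If $f=0$, compute each $\langle G,K\rangle$ by testing its
at most $n^k$ placements one at a time, in space $\tilO(1)$.
\end{proof}

\end{document}
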